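\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}[section]
\let\e=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\KK}{\mathbb K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\tU}{\widetilde U}
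\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[Uniform-in-time Euler-Poisson limit for ions]{Uniform-in-time Euler-Poisson limit and sharp Hilbert expansion for the ionic Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ionic Vlasov-Poisson-Boltzmann system for hard spheres in $\R^3$, near a small irrotational Euler-Poisson flow whose size is independent of the Knudsen number $\e$. Earlier results on the fluid limit stop at $t=\e^{-1/2}$. We prove that the kinetic solution is global and converges in $L^\infty$ at the optimal rate $O(\e)$, uniformly for $0\le t<\infty$. In $L^2$ the error has exact order $\min\{1,\e t\}$ for large $t$, and an explicit damping of the Euler-Poisson flow restores the rate $O(\e)$ for all time. The Hilbert expansion of order $k$ has remainder $O((\e(1+t))^{k+1})$, and it is asymptotic in $L^2$ precisely on the range $t=o(\e^{-1})$.
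\end{abstract}
\maketitle

\section{Introduction}
\subsection{The model and main results}
Ions in a dilute plasma with thermalized electrons are described by
\begin{equation}\label{vpb}
\left\{\begin{aligned}
&\p_tF+v\cdot\nabla_xF-\nabla_x\phi\cdot\nabla_vF=\frac1\e Q(F,F),\\
&\Delta\phi=e^\phi-\int_{\R^3}F\,\mathrm dv .
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $\e>0$ is the Knudsen number, and $Q$ is the hard-sphere operator
\[
Q(F_1,F_2)(v)=\iint_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\mathbf e|\{F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\}\,\mathrm d\mathbf e\,\mathrm dv_*,
\]
with $v'=v-((v-v_*)\cdot\mathbf e)\mathbf e$ and $v_*'=v+v_*-v'$. For isentropic states the formal limit as $\e\to0$ is the ionic Euler-Poisson system
\begin{equation}\label{ep}
\left\{\begin{aligned}
&\p_t\rho_0+\nabla\cdot(\rho_0u_0)=0,\\
&\p_tu_0+u_0\cdot\nabla u_0+\rho_0^{-1}\nabla(K\rho_0^{5/3})+\nabla\phi_0=0,\\
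&\Delta\phi_0=e^{\phi_0}-\rho_0,
\end{aligned}\right.
\end{equation}
where $K>0$ is a constant. Small irrotational solutions of \eqref{ep} exist for all time. The limit, however, was justified by Li-Wang \cite{LW} only for $t\le\e^{-m}$ with $m<\frac12$, and by Ye-Zhou-Wu \cite{YZW} for $t\le\e^{-1/2}$. We ask whether it holds uniformly on the whole half-line. The answer is yes in $L^\infty$ and no in $L^2$.

To $U=(n,u,s)\in\R\times\R^3\times\R$ we associate
\[
\rho=1+n,\qquad\theta=K\rho^{2/3}e^s,\qquad M_U(v)=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-u|^2/2\theta},
\]
and we put $\mu=M_0$. Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\mathrm{span}\{1,v,|v|^2\}\sqrt\mu$, and $\bP^\perp=I-\bP$. A distribution close to $\mu$ splits uniquely as
\[
F=M_U+\sqrt\mu\,g,\qquad\bP g=0 .
\]
A solution of \eqref{ep} corresponds to $U_0=(\rho_0-1,u_0,0)$ and $F_0=M_{U_0}$. The Hilbert expansion is the formal solution $\sum_i\e^iF_i$ of \eqref{vpb} with leading term $F_0$. In the variables above it reads $U=\sum_{i\ge0}\e^iU_i$, $g=\sum_{i\ge1}\e^ig_i$, and its free data are $U_1^\ini,U_2^\ini,\dots$.

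Ion sound has the following phase speed and damping rate:
\begin{equation}\label{qd}
q(\xi)=\Big(\frac53K+\frac1{1+|\xi|^2}\Big)^{1/2},\qquad
d(\xi)=|\xi|^2\Big(\frac23\mu_*+\frac{2K\kappa_*}{9q(\xi)^2}\Big).
\end{equation}
The constants $\mu_*,\kappa_*>0$ are the viscosity and heat conductivity at $\mu$; see \eqref{D}.

\smallskip
\noindent\textbf{Notations.} We write $\p^\alpha_\beta=\p_x^\alpha\p_v^\beta$, $\nabla=\nabla_x$, $D=-i\nabla$, and mark initial values by the superscript ``in''. The symbol $\|\cdot\|_l$ denotes the $H^l$ norm in $x$, or in $(x,v)$ for functions of both variables, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. Let $\nu(v)\approx1+|v|$ be the collision frequency of $\mu$. An extra subscript $\nu$ or $*$ means that each derivative is measured with the weight $\nu^{1/2}$ or $\nu^{-1/2}$, respectively. We set
\begin{gather*}
\jt=(1+t^2)^{1/2},\qquad\omega=\jt^{-16/15},\qquad\nn h^2=\|h\|_N^2+\e^2\|h\|_{N+1}^2,\\
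\|Z\|_{\cX^l}=\|Z\|_{L^\infty_tH^l}+\e^{1/2}\|\nabla Z\|_{L^2_tH^l}.
\end{gather*}
The coefficient of $\e^i$ in a series $X$ is $[X]_i$. Constants never depend on $\e$ or $t$.

\begin{theorem}\label{thm1}
Let $K>0$ and let $N\ge6$ be an integer. There are $\delta_0,c,C>0$, depending only on $K$ and $N$, such that the following holds for $0<\delta,\e\le\delta_0$ and $A\ge\delta$. Assume
\begin{gather}
\nabla\times u_0^\ini=0,\qquad\|U_0^\ini\|_{N+15}+\|U_0^\ini\|_{W^{N+15,10/9}}\le\delta,\label{H1}\\
\|U^\ini\|_{N+1}+\|g^\ini\|_{N+1}\le\delta,\qquad\|U^\ini-U_0^\ini\|_{N-2}\le A\e.\label{H2}
\end{gather}
Put $T_\e=\infty$ if $A\le\delta_0$, and $T_\e=\delta_0^2A^{-2}\e^{-1}$ otherwise. Then \eqref{ep} has a global solution, and \eqref{vpb} has a unique solution on $[0,T_\e)$ in the energy class of Section~\ref{sec5}. It is nonnegative if $F^\ini$ is. For $0\le t<T_\e$ we have $\|U(t)\|_N+\|g(t)\|_N\le C\delta$ and
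\begin{equation}\label{main}
\big\|U(t)-e^{-\e td(D)}U_0(t)\big\|_{N-2}\le CA\e,\qquad\|g(t)\|_{N-1}\le C\delta(\e+e^{-ct/\e}).
\end{equation}
Moreover,
\begin{equation}\label{Linf}
\Big\|\frac{F(t)-F_0(t)}{\sqrt\mu}\Big\|_{L^\infty_{x,v}}+\|\phi(t)-\phi_0(t)\|_{W^{2,\infty}}\le C(A\e+\delta e^{-ct/\e}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, fix $U_0^\ini$ and $A$, and let $F^\ini$ depend on $\e$. The constants below may depend on the fixed data.

{\rm(i)} If $U_0^\ini\ne0$, there is $t_0$ such that for small $\e$ and $t_0\le t<T_\e$,
\[
c\min\{1,\e t\}\le\|F(t)-F_0(t)\|_0\le C\min\{1,\e t\}.
\]

{\rm(ii)} Let $k\ge1$, let $N$ be large in terms of $k$, and fix $U_1^\ini,\dots,U_k^\ini\in H^N$. The remainder $R_k=\mu^{-1/2}(F-\sum_{i=0}^k\e^iF_i)$ satisfies
\begin{equation}\label{hilbert}
\|R_k(t)\|_4\le C\big\{\|R_k(0)\|_{2k+6}+(\e\jt)^{k+1}\big\},\qquad0\le t<T_\e .
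\end{equation}
If $U_0^\ini\neq0$, then $\|\mu^{-1/2}F_i(t)\|_0\approx t^i$ for large $t$ and $1\le i\le k$.
\end{theorem}

\begin{rem}\rm
The data $F^\ini=M_{U_0^\ini}$ are admissible with $T_\e=\infty$ and $g^\ini=0$. More generally, the data need not be well prepared: $g^\ini$ may have size $\delta$, at the cost of the initial layer in \eqref{Linf}. The rate $\e$ cannot be improved, since $F_1\not\equiv0$.
\end{rem}

\begin{rem}\rm
The papers \cite{LW,YZW} write $F=\sum_{i<2k}\e^iF_i+\e^kR$ and bound $R$. For smooth data, \eqref{hilbert} gives $\|\mu^{-1/2}R\|_4\ls1+(\e\jt^2)^k$. Applying Theorem \ref{thm2}(ii) at order $2k$ shows that, if $U_0^\ini\ne0$, $R$ is unbounded at $t=\e^{-m}$ for $\frac12<m<1$. Thus $\e^{-1/2}$ is the limit of that normalization only. By \eqref{hilbert}, any prescribed accuracy $\e^j$ holds up to $t=\e^{-m}$, for any $m<1$, once enough terms are kept.
\end{rem}

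\begin{rem}\rm
Theorem \ref{thm2} is incompatible with the $H^s$ bound $(1+t)^{i-1}$ for the $i$th coefficient in \cite[Proposition 2.1]{LW}. It is also incompatible with the $L^2$ rate $O(\e)$ on long intervals stated in \cite[Remark 1.3]{LW} and \cite[Remark 1.3]{YZW}. The viscous source in the equation for $U_1$ decays in $L^\infty$, but it does not decay in $L^2$ and it is resonant. We use no result from these two papers.
\end{rem}

\begin{rem}\rm
We treat hard spheres only, as in \cite{LW}, whereas \cite{YZW} covers all cutoff potentials. Our norms differ from theirs and require smoother remainders. We do not prove $T_\e=\infty$ for large $A$. Formally, a vortical perturbation of size $A\e$ follows the incompressible Navier-Stokes equations on the time scale $\e^{-1}$, with data of size $A$.
\end{rem}

\subsection{Previous works}
\subsubsection{Hilbert expansion}
Caflisch \cite{Caf} justified the compressible Euler limit by a truncated expansion, and Guo-Jang-Jiang \cite{GJJ} recast his argument in an $L^2$--$L^\infty$ framework. Guo-Jang \cite{GJ} reached times $\e^{-m}$, $m<\frac12$, for the electron Vlasov-Poisson-Boltzmann system. Duan-Yang-Yu \cite{DYY} obtained the Euler-Maxwell limit on long intervals through the macro-micro decomposition of Liu-Yang-Yu \cite{LYY}. We borrow from \cite{DYY} the use of a global Gaussian weight and of an $\e$-weighted top-order energy. Secular terms in the expansion are discussed, for the linearized equation in one dimension, in \cite{CC}.

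\subsubsection{Kinetic models for ions}
For fixed $\e$, Li-Yang-Zhong \cite{LYZ} constructed global solutions near $\mu$. The two results on the limit are \cite{LW} and \cite{YZW}. The first takes $k\ge6$ and $m<\frac12\frac{2k-3}{2k-2}$, and the second takes $k\ge4$ and $m=\frac12$.

\subsubsection{Euler-Poisson and Navier-Stokes-Poisson systems}
Guo-Pausader \cite{GP} constructed global irrotational ion flows by Shatah's normal form method \cite{Sh}. Their theorem is stated for isothermal pressure, so Appendix \ref{app} gives a proof for \eqref{ep} along their lines. The work closest to ours in method is that of Rousset-Sun \cite{RS}, who proved stability uniformly in the viscosity for isentropic Navier-Stokes-Poisson systems. The idea of splitting the solution into a damped irrotational wave and an $O(\e)$ remainder controlled by dissipation is theirs.

\subsection{Main difficulties and strategy of the proof}
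\subsubsection{The damped profile}
The dissipation has strength $\e$, so it controls only perturbations of size $\e$. The difference $U-U_0$ is much larger than this, and we compare $U$ with $V=e^{-\e td(D)}U_0$ instead. The damping does not commute with the nonlinearity. The resulting error has size $\min\{1,\e t\}\omega$, whose time integral is still too large. A normal form reduces it to $O(\e\omega)$.

\subsubsection{Two levels of estimates}
We never estimate a difference of kinetic solutions at the top order. A bound of size $\delta$ in $H^N$ for the full solution shows, with a loss of two derivatives, that $U$ solves a parabolic system up to admissible errors. This gives $U-V=O(\e)$ in $H^{N-2}$, which in turn closes the $H^N$ bound. The parabolic operator is the resonant part of the Navier-Stokes operator, like the effective viscosity of Hoff-Zumbrun \cite{HZ}.

\subsection{Outline of the paper}
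Section \ref{sec2} derives the equations for $(U,g)$. Section \ref{sec3} treats the damped profile, and Section \ref{sec4} the Hilbert coefficients. Section \ref{sec5} contains the $H^N$ estimates. Both theorems are proved in Section \ref{sec6}. Appendix \ref{app} uses only Section \ref{sec2}.

\section{The Macro-Micro System}\label{sec2}
\subsection{The fluid part}
Let $G=(1-\Delta)^{-1}$. The potential solves $\phi=G(n-(e^\phi-1-\phi))$, hence $\nabla\phi=G\nabla n-G((e^\phi-1)\nabla\phi)$. The non-isentropic Euler-Poisson equations
\[
\p_tn+\nabla\cdot(\rho u)=0,\qquad\p_tu+u\cdot\nabla u+\rho^{-1}\nabla(\rho\theta)+\nabla\phi=0,\qquad\p_ts+u\cdot\nabla s=0
\]
therefore take the form $\p_tU+\cA U=\cN(U)$, where
\[
\cA U=\big(\nabla\cdot u,\nabla(q(D)^2n+Ks),0\big),\qquad
\cN(U)=-\sum_ja_j(U)\p_jU+\big(0,G((e^\phi-1)\nabla\phi),0\big).
\]
The matrices $a_j$ are smooth and $a_j(0)=0$. We put $\cA_V=\cA+\sum_ja_j(V)\p_j$.

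For $l\ge2$, the Sobolev and Gagliardo-Nirenberg inequalities give
\begin{equation}\label{prod}
\|XY\|_l\ls\|\nabla X\|_{l-1}\|Y\|_l,\qquad\|X\otimes\nabla X\|_l\ls\|\nabla X\|_1\|\nabla X\|_l .
\end{equation}
The operator $G$ is bounded on $L^r$ for $1\le r\le\infty$, and from $H^j$ to $H^{j+2}$. For $n,n'$ small in $H^l$, the contraction principle thus yields small potentials $\phi,\phi'$ such that, for $0\le j\le l$,
\begin{equation}\label{ell}
\begin{gathered}
\|\phi-\phi'\|_{j+2}\ls\|n-n'\|_j,\qquad\|\nabla(\phi-\phi')\|_{j+1}\ls\|\nabla(n-n')\|_j,\\
\|\phi-\phi'\|_{W^{j,r}}\ls\|n-n'\|_{W^{j,r}} .
\end{gathered}
\end{equation}
Suppose $U=V+\tU$ with both terms small in $H^l$, and let $b$ be smooth with $b(0)=0$. Then
\begin{equation}\label{split}
\|b(U,\phi)Y\|_l\ls\big(\|V\|_{W^{l,\infty}}+\|\nabla\tU\|_{l-1}\big)\|Y\|_l .
\end{equation}

Let $\rho,\theta$ be the density and temperature of a small field $V$. For $Z=(z_n,z_u,z_s)$ define the inner products
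\[
(Z,Z)_{0,V}=\int\Big\{\frac\theta\rho z_n^2+\rho|z_u|^2+\frac32\rho\theta\Big(\frac{2z_n}{3\rho}+z_s\Big)^2+z_nGz_n\Big\}\mathrm dx
\]
and $(Z,Z')_{l,V}=\sum_{|\alpha|\le l}(\p^\alpha Z,\p^\alpha Z')_{0,V}$. They are equivalent to the usual ones.

\begin{lemma}\label{lem-en}
{\rm(i)} If $\p_tZ+\cA_VZ=R$ and $V$ is small in $W^{l,\infty}$, then
\[
\Big|\frac12\ddt(Z,Z)_{l,V}-(R,Z)_{l,V}\Big|\ls\big(\|\p_tV\|_{L^\infty}+\|V\|_{W^{l+1,\infty}}\big)\|Z\|_l^2 .
\]
If $Z=V$, smallness in $L^\infty$ suffices and $W^{l+1,\infty}$ may be replaced by $W^{1,\infty}$.

{\rm(ii)} Let $l\ge2$, let $V$ be small in $H^{l+1}$ and $\tU$ small in $H^l$. Then $\mathcal R(V,\tU)=\cN(V+\tU)-\cN(V)+\sum_ja_j(V)\p_j\tU$ satisfies
\[
\|\mathcal R(V,\tU)\|_l\ls\|V\|_{W^{l+1,\infty}}\|\tU\|_l+\|\nabla\tU\|_1\|\nabla\tU\|_l .
\]
\end{lemma}
\begin{proof}
(i) In the variables $z_n$, $z_u$ and $\theta(\frac{2z_n}{3\rho}+z_s)$, the local part of the inner product is the usual symmetrizer $\mathrm{diag}(\frac\theta\rho,\rho,\frac{3\rho}{2\theta})$ of the Euler equations. With $\psi=Gz_n$, the nonlocal terms are
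\[
-\int\{\rho z_u\cdot\nabla\psi+\psi(u\cdot\nabla z_n+\rho\nabla\cdot z_u)\}=\int\{\psi z_u\cdot\nabla\rho+z_n\nabla\cdot(u\psi)\}=O(\|V\|_{W^{1,\infty}}\|Z\|_0^2).
\]
This proves the case $l=0$. For $l>0$, bound $[\p^\alpha,a_j(V)]\p_jZ$ by Leibniz's rule, or by Moser's commutator inequality if $Z=V$.

(ii) The local part of $\mathcal R$ is $-\sum_j(a_j(V+\tU)-a_j(V))\p_j(V+\tU)$, a smooth multiple of $\tU\otimes\nabla V$ and $\tU\otimes\nabla\tU$. Apply \eqref{prod}. Let $\phi'$ be the potential of $V$ and $\tilde\phi=\phi-\phi'$. The nonlocal part is $G$ applied to $(e^\phi-e^{\phi'})\nabla(\phi'+\tilde\phi)+(e^{\phi'}-1)\nabla\tilde\phi$, which is bounded in the same way using \eqref{ell}.
\end{proof}

\subsection{The kinetic part}
Let $\Gamma(h_1,h_2)=\mu^{-1/2}Q(\sqrt\mu h_1,\sqrt\mu h_2)$ and $Lh=-\Gamma(\sqrt\mu,h)-\Gamma(h,\sqrt\mu)$. The operator $L$ is symmetric and $L-\nu$ is bounded on $L^2_v$. We use the standard hard-sphere estimates \cite{G02,G03}, in which $|\cdot|$ is the $L^2_v$ norm and $\eta>0$ is arbitrary:
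\begin{gather}
\langle Lh,h\rangle\ge c|\bP^\perp h|_\nu^2,\qquad
\langle\p_\beta Lh,\p_\beta h\rangle\ge|\p_\beta h|_\nu^2-\eta\sum_{|\beta'|\le|\beta|}|\p_{\beta'}h|_\nu^2-C_\eta|h|_\nu^2,\label{coer}\\
|\p_\beta\Gamma(h_1,h_2)|_*\ls\sum_{\beta_1+\beta_2\le\beta}\big(|\p_{\beta_1}h_1|\,|\p_{\beta_2}h_2|_\nu+|\p_{\beta_1}h_1|_\nu|\p_{\beta_2}h_2|\big).\notag
\end{gather}
Consequently, on the range of $\bP^\perp$, the inverse $L^{-1}$ is bounded from $\|\cdot\|_{l,*}$ to $\|\cdot\|_{l,\nu}$, and $\nu L^{-1}$ is bounded on $L^2_v$. For $l\ge2$ we also get
\begin{equation}\label{gam}
\|\Gamma(h_1,h_2)\|_{l,*}\ls\|h_1\|_l\|h_2\|_{l,\nu}+\|h_1\|_{l,\nu}\|h_2\|_l .
\end{equation}
The same holds for the norms $\nn\cdot$, because at order $N+1$ one factor carries at most $N-2$ derivatives. Finally, Cauchy-Schwarz and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
\begin{equation}\label{gam2}
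|\nu^{-1}\Gamma(h_1,h_2)|\ls|h_1|\,|h_2| .
\end{equation}

Put $m(U)=(M_U-\mu)/\sqrt\mu$, a smooth function of small $U$ with values in the Schwartz class. Set $f=m(U)+g$ and
\[
\cT=\p_t+v\cdot\nabla-\nabla\phi\cdot\Big(\nabla_v-\frac v{2K}\Big),\qquad\Gamma_*=\Gamma(m,g)+\Gamma(g,m)+\Gamma(g,g).
\]
Since $Q(M_U,M_U)=0$, equation \eqref{vpb} becomes
\begin{equation}\label{f}
\cT f+K^{-1}\nabla\phi\cdot v\sqrt\mu+\e^{-1}Lg=\e^{-1}\Gamma_* .
\end{equation}
Let $E=m'(0)$, that is, $EU=\{n+\frac{u\cdot v}K+(\frac23n+s)(\frac{|v|^2}{2K}-\frac32)\}\sqrt\mu$. Define
\[
\cB g=-E^{-1}\bP(v\cdot\nabla g),\qquad\cC U=\bP^\perp(v\cdot\nabla EU),\qquad J(U)=(E^{-1}\bP m'(U))^{-1},
\]
so that $J(0)=I$. Note that $\bP\Gamma_*=0$ and $\bP\cT g=\bP(v\cdot\nabla g)$. Applying $\bP$ and $\bP^\perp$ to \eqref{f} gives
\begin{align}
\p_tU+\cA U&=\cN(U)+J(U)\cB g,\label{U}\\
\bP^\perp\cT g+\e^{-1}Lg&=\e^{-1}\Gamma_*-\cC U+r,\label{g}
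\end{align}
where $r=-\bP^\perp\{\cT m(U)-(\p_t+v\cdot\nabla)EU\}$. We always eliminate $\p_tU$ from $r$ by \eqref{U}. Then $r$ is a finite sum of terms
\begin{equation}\label{r}
b(U,v)\,Y,\qquad b(0,\cdot)=0,\qquad Y\text{ a component of }\nabla U,\ \nabla\phi\text{ or }\cB g,
\end{equation}
with $b$ smooth, and Schwartz in $v$.

The density components of $\cB g$ and $J(U)\cB g$ vanish. Also $K\|EU\|_0^2$ is the local part of $(U,U)_{0,0}$, and
\[
\cC U=\Big\{\frac1K\Big(v\otimes v-\frac{|v|^2}3I\Big):\nabla u+\Big(\frac{|v|^2}{2K}-\frac52\Big)v\cdot\nabla\Big(\frac23n+s\Big)\Big\}\sqrt\mu .
\]
It follows that
\begin{equation}\label{BC}
(\cB g,U)_{0,0}=K\langle g,\cC U\rangle,\qquad\|\cC U\|_0\approx\|\nabla u\|_0+\|\nabla(\tfrac23n+s)\|_0 .
\end{equation}

\subsection{The resonant part of the dissipation}
By rotation invariance, $\DD=-\cB L^{-1}\cC$ is the linearized Navier-Stokes operator
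\begin{equation}\label{D}
\DD U=\big(0,\ \mu_*(\Delta u+\tfrac13\nabla\nabla\cdot u),\ \tfrac23\kappa_*\Delta(\tfrac23n+s)\big),\qquad\mu_*,\kappa_*>0 .
\end{equation}
The symbol of $\cA$ is skew-adjoint for the Hermitian form associated with $(\cdot,\cdot)_{0,0}$. Its eigenvalues are $i\iota p$, where $p=|\xi|q(\xi)$ and $\iota\in\{0,\pm1\}$. The spectral projections $\Pi_\iota$ are polynomials in $\cA/p$, hence Mikhlin multipliers. We call a field \emph{acoustic} if $\Pi_0X=0$, that is, if $s=0$ and $\nabla\times u=0$. Put
\[
\oD=\sum_\iota\Pi_\iota\DD\Pi_\iota,\qquad\KK=\sum_{\iota\ne\iota'}\frac{\Pi_\iota\DD\Pi_{\iota'}}{i(\iota-\iota')p}.
\]
These operators preserve real fields, and
\begin{equation}\label{K}
[\cA,\KK]=\DD-\oD,\qquad|\KK(\xi)|\ls|\xi|,\qquad(\oD Z,Z)_{l,0}\le-c\|\nabla Z\|_l^2 .
\end{equation}
Only the last claim needs a proof. We have
\[
-(\DD U,U)_{0,0}=\mu_*\|\nabla u\|_0^2+\tfrac13\mu_*\|\nabla\cdot u\|_0^2+K\kappa_*\|\nabla(\tfrac23n+s)\|_0^2 .
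\]
On the range of $\Pi_0$ we have $s=-q^2n/K$, so $|\frac23n+s|\ge|n|$. On the range of $\Pi_{\pm1}$ we have $s=0$, $u\parallel\xi$ and $|u|=q|n|$, and the squared norm is $2q^2|n|^2$. This proves the claim. It also shows that $\oD=-d(D)$ on acoustic fields, with $d$ given by \eqref{qd}.

\section{The Damped Euler-Poisson Profile}\label{sec3}
From now on $U_0$ is the solution given by Proposition \ref{prop-ep}. We put $S=e^{-\e td(D)}$ and $V=SU_0$, and we write $d$ for $d(D)$.

\begin{proposition}\label{prop-V}
On $[0,\infty)$,
\begin{equation}\label{V}
\|V\|_{W^{N+1,\infty}}+\|\p_tV\|_{L^\infty}\ls\delta\omega,\qquad\|V\|_{\cX^{N+1}}\ls\delta,\qquad\|V-U_0\|_{W^{N,\infty}}\ls\delta\e .
\end{equation}
There is an acoustic field $w$ with $w(0)=0$ such that
\begin{equation}\label{w}
(\p_t+\cA-\e\oD)(V+w)=\cN(V)+H_0,\qquad\|w\|_{\cX^{N-1}}\ls\delta\e,\qquad\|H_0\|_N\ls\delta\e\omega .
\end{equation}
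Both $w$ and $H_0$ vanish at $\e=0$. For $i\ge1$ and $0\le l\le N-2i$, their Taylor coefficients satisfy
\begin{equation}\label{wi}
\|[w]_i\|_l\ls\jt^i\omega,\qquad\|[H_0]_i\|_l\ls\jt^{i-1}\omega .
\end{equation}
\end{proposition}
\begin{proof}
We use the spaces $\sA^l,\sB^l$, the splitting $\cN=\cN_2+\cN_3$ and the bilinear operator $B$ of Appendix \ref{app}. The operators $S$ and $S'=\int_0^1e^{-y\e td}\,\mathrm dy$ are Mikhlin multipliers uniformly in $\e t$, and
\begin{equation}\label{S}
S-1=-\e t\,dS',\qquad(\p_t+\cA+\e d)V=S\cN(U_0).
\end{equation}
Proposition \ref{prop-ep}, the inequality $t\omega\le1$ and the energy estimate for the second equation give \eqref{V}.

Define $w=B(V,V)-SB(U_0,U_0)$. By \eqref{hom} and \eqref{S}, the equation in \eqref{w} holds with
\begin{align*}
H_0={}&\{S\cN_3(U_0)-\cN_3(V)\}+2\{B(V,S\cN(U_0))-SB(U_0,\cN(U_0))\}\\
&+\e\{dB(V,V)-2B(dV,V)\}.
\end{align*}
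For acoustic $X,X'$ we have
\[
B(SX,SX')-SB(X,X')=-\e t\{B(dS'X,SX')+B(X,dS'X')-dS'B(X,X')\}.
\]
Each term on the right contains a factor $d$, so \eqref{Bc} applies. Taking $X=X'=U_0$ gives $\|w\|_N\ls\delta^2\e t\omega\le\delta^2\e$. Applying \eqref{Bc} directly to the two terms of $w$ gives $\|\nabla w\|_{N-1}\ls\delta^2\omega$. Hence $\e\int_0^\infty\|\nabla w\|_{N-1}^2\ls\delta^4\e^2$.

Taking $X=U_0$ and $X'=\cN(U_0)$ bounds the second bracket of $H_0$ in $H^N$ by $C\delta^2\e t\omega^2$. The third term is $O(\delta^2\e\omega)$ by \eqref{Bc}. The first bracket equals $(S-1)\cN_3(U_0)+\cN_3(U_0)-\cN_3(V)$. It is cubic, and we place two factors in $W^{N+3,\infty}$ to get the bound $C\delta^3\e t\omega^2$. This proves \eqref{w}.

For \eqref{wi}, replace $S$ by $\sum_j(-\e td)^j/j!$. The coefficient of $\e^i$ in $w$ is $t^i$ times a combination of terms $d^{j_0}B(d^{j_1}U_0,d^{j_2}U_0)$ with $j_0+j_1+j_2=i\ge1$, so \eqref{Bc} applies again. In the same way $[H_0]_i=O(t^i\omega^2+t^{i-1}\omega)$.
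\end{proof}

\section{Coefficients of the Hilbert Expansion}\label{sec4}
The coefficients $(U_i,g_i)$ are obtained by expanding \eqref{U}--\eqref{g} in $\e$. Let $V_i=[V]_i=(-td)^iU_0/i!$.

\begin{proposition}\label{prop-coef}
Given $k$ and $l$, let $N$ be sufficiently large and $U_1^\ini,\dots,U_k^\ini\in H^N$. Then for $1\le i\le k$,
\[
\|U_i-V_i\|_l+\|U_i\|_{W^{l,\infty}}+\|g_i\|_{l,\nu}+\|\p_tg_i\|_{l,\nu}\ls\jt^{i-1},\qquad\|U_i\|_l\ls\jt^i .
\]
\end{proposition}
\begin{proof}
We argue by induction on $i$. Each step loses a bounded number of derivatives, so we do not record Sobolev indices. We include in the induction the bounds $\p_t^aU_j=O(\jt^j)$ and $\p_t^ag_j=O(\jt^{j-1})$ for the finitely many $a$ that are needed. Put $\omega_1=\omega$, and $\omega_i=\jt^{i-2}$ for $i\ge2$. Then $\int_0^t\omega_i\ls\jt^{i-1}$ and $\jt^{i-1}\omega\le\omega_i$. In products we measure all factors $U_j$ but one in $W^{l,\infty}$. There $U_0=O(\omega)$ and $U_j=O(\jt^{j-1})$ for $1\le j<i$. By \eqref{ell}, the coefficients of $\phi$ obey the same bounds.

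\emph{Step 1. The microscopic part.} The coefficient of $\e^{i-1}$ in \eqref{g} reads
\[
Lg_i-\Gamma(m(U_0),g_i)-\Gamma(g_i,m(U_0))=-\cC U_{i-1}+O(\omega_i).
\]
Indeed, the last term consists of $[r-\bP^\perp\cT g]_{i-1}$ and the terms of $[\Gamma_*]_i$ that do not contain $g_i$. All of these involve only coefficients of index less than $i$. By \eqref{gam} the operator on the left is an $O(\delta)$ perturbation of $L$, and so is invertible. Therefore $g_i=O(\jt^{i-1})$, and then
\[
g_i=-L^{-1}\cC U_{i-1}+O(\omega_i).
\]
Differentiating the equation in time gives $\p_t^ag_i=O(\jt^{i-1})$. Here we only use that each term on the right has total index $i-1$, or has total index $i$ and contains a factor $g_j$.

\emph{Step 2. The macroscopic part.} By Step 1, equation \eqref{U} gives the linear symmetrizable system
\[
(\p_t+\cA)U_i=[\cN(U)]_i+\DD U_{i-1}+O(\omega_i).
\]
It also gives $(\p_t+\cA)U_{i-1}=O(\omega_i)$. Using \eqref{K} and $U_{i-1}-V_{i-1}=O(\omega_i)$, we obtain
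\[
(\p_t+\cA)(U_i-\KK U_{i-1})=[\cN(U)]_i+\oD V_{i-1}+O(\omega_i).
\]
On the other hand, \eqref{w} and \eqref{wi} give
\[
(\p_t+\cA)(V_i+[w]_i)=[\cN(V)]_i+\oD V_{i-1}+O(\omega_i).
\]
We have $[\cN(U)-\cN(V)]_i=\cN'(U_0)(U_i-V_i)+O(\omega_i)$. Indeed, every other term contains a factor $U_j-V_j$ and a second factor of positive index, and is thus $O(\jt^{i-2})$. Hence $Z_i=U_i-V_i-[w]_i-\KK U_{i-1}$ solves
\[
(\p_t+\cA)Z_i=\cN'(U_0)Z_i+O(\omega_i).
\]
The operator $\cN'(U_0)+\sum_ja_j(U_0)\p_j$ has norm $O(\omega)$ on $H^l$. Lemma \ref{lem-en}(i) and Gronwall's inequality give $Z_i=O(\jt^{i-1})$, so $U_i-V_i=O(\jt^{i-1})$. Since $V_i$ is $O(\jt^i)$ in $H^l$ and $O(\jt^i\omega)$ in $W^{l,\infty}$, the bounds for $U_i$ follow. Those for $\p_t^aU_i$ follow from \eqref{U}.
\end{proof}

\section{Uniform $H^N$ Estimates for $U$ and $g$}\label{sec5}
Put
\[
\cE=\nn U^2+\nn g^2\approx\nn f^2,\qquad\cD=\e\|\nabla U\|_N^2+\e^{-1}\nn g_\nu^2 .
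\]
The energy class consists of solutions with $\cE$ small and continuous and $\cD$ locally integrable. For fixed $\e$, data with small $\cE$ generate a unique local solution in this class. It is nonnegative if the data are, and it continues as long as $\cE$ stays small. This follows from the standard iteration of \cite{G02}, run in the norm $\nn\cdot$. That iteration uses only the collision estimates of Section \ref{sec2} and the bound $\|\nabla\phi\|_{N+1}\ls\|n\|_N$.

Consider such a solution on $[0,T]$, and set
\[
\tU=U-V,\qquad\vartheta=\e^{-1/2}\|\nabla\tU\|_{L^2(0,T;H^1)} .
\]

\begin{proposition}\label{prop-high}
There is $\eta_0>0$, independent of $T$ and $A$, such that if $\delta$, $\e$, $\vartheta$ and $\sup_{[0,T]}\sqrt\cE$ are at most $\eta_0$, then
\begin{equation}\label{high}
\sup_{[0,T]}\cE+\int_0^T\cD\ls\delta^2,\qquad\|g(t)\|_{N-1}\ls\delta(\e+e^{-ct/\e}).
\end{equation}
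\end{proposition}

We first record a transport estimate. If $\bP h=0$ and $l=|\alpha|+|\beta|\le N+1$, then
\begin{equation}\label{tr}
\Big|\langle\p^\alpha_\beta\bP^\perp\cT h,\p^\alpha_\beta h\rangle-\frac12\ddt\|\p^\alpha_\beta h\|_0^2\Big|\ls\|h\|_{l,\nu}^2 .
\end{equation}
The principal part of $\cT-\p_t$ is skew-adjoint, and its commutators with $\p^\alpha_\beta$ have order at most $l$. We also use $\|\nabla\phi\|_{N+1}\ls1$ and $|v|\ls\nu$. The term $\p^\alpha_\beta\bP(v\cdot\nabla h)$ has order at most $l$ if $\beta\ne0$, and it is orthogonal to $\p^\alpha h$ if $\beta=0$.

\begin{lemma}\label{lem-relax}
Let $2\le l\le N$, $\bP h=0$ and $\e\bP^\perp\cT h+Lh=H$, with $\|H\|_{l,*}\le\eta\|h\|_{l,\nu}+b(t)$. If $\eta$ and $\e$ are small, then
\[
\|h(t)\|_l\ls e^{-ct/\e}\|h(0)\|_l+\sup_{[0,t]}b .
\]
\end{lemma}
\begin{proof}
Apply $\p^\alpha_\beta$ and test with $\p^\alpha_\beta h$. Sum over $|\alpha|+|\beta|\le l$, with a small fixed weight on the terms with $\beta\ne0$. By \eqref{coer} and \eqref{tr}, we obtain a quantity $\mathcal G\approx\|h\|_l^2$ satisfying $\e\mathcal G'+c\|h\|_{l,\nu}^2\ls b^2$.
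\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-high}]
Let $\sigma=\sqrt\cE+\delta+\e$, and let
\[
\cD_0=\e^{-1}\sum_{|\alpha|\le N}\|\p^\alpha g\|_{0,\nu}^2+\e\sum_{|\alpha|=N+1}\|\p^\alpha g\|_{0,\nu}^2 .
\]
From \eqref{gam}, \eqref{U} and \eqref{r} we have, for $|\alpha|\le N$ and $|\beta|\le N+1$,
\begin{equation}\label{aux}
\nn{\Gamma_*}_*\ls\sigma(\e\cD)^{1/2},\qquad\|\p_tU\|_N\ls(\cD/\e)^{1/2},\qquad\|\p^\alpha_\beta r\|_0+\|\cN(U)\|_N\ls\sigma(\cD/\e)^{1/2}.
\end{equation}

\emph{Step 1. Spatial derivatives of order at most $N$.} Write \eqref{U} as $\p_tU+\cA_VU=H_1+J(U)\cB g$, where
\[
H_1=\mathcal R(V,\tU)+\cN(V)+\sum_ja_j(V)\p_jV .
\]
The last two terms add up to the nonlocal part of $\cN(V)$. Lemma \ref{lem-en}(ii) and \eqref{V} give
\begin{equation}\label{H1b}
\|H_1\|_N\ls\delta\omega(\delta+\sqrt\cE)+\|\nabla\tU\|_1\|\nabla\tU\|_N .
\end{equation}
Next we claim that
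\[
(J(U)\cB g,U)_{N,V}=K\sum_{|\alpha|\le N}\langle\p^\alpha g,\p^\alpha\cC U\rangle+O(\sigma\|g\|_N\|\nabla U\|_N).
\]
The main term comes from \eqref{BC}. Each error term contains a coefficient that vanishes at $U=V=0$. For $\alpha=0$, place this coefficient in $L^3$, $\cB g$ in $L^2$ and $U$ in $L^6$. For $\alpha\ne0$, integrate by parts once to remove a derivative from $\cB g$. This proves the claim, and the error is $O(\sigma\cD)$.

Now apply $\p^\alpha$ to \eqref{g} and test with $K\p^\alpha g$. The terms containing $\cC U$ cancel against the main term above. By Lemma \ref{lem-en}(i), \eqref{coer}, \eqref{tr} and \eqref{aux},
\begin{equation}\label{s1}
\ddt\Big\{(U,U)_{N,V}+K\sum_{|\alpha|\le N}\|\p^\alpha g\|_0^2\Big\}+\frac c\e\sum_{|\alpha|\le N}\|\p^\alpha g\|_{0,\nu}^2\ls\sigma\cD+\delta\omega\cE+\|H_1\|_N\sqrt\cE .
\end{equation}

\emph{Step 2. Spatial derivatives of order $N+1$.} Let $|\alpha|=N+1$. Apply $\p^\alpha$ to \eqref{f} and test with $\e^2\p^\alpha f$. Since $m(U)-EU$ is quadratic, Moser's inequality gives
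\[
\|\p^\alpha(m(U)-EU)\|_{0,\nu}\ls\sigma\|\nabla U\|_N .
\]
In the collision terms we may replace $\p^\alpha f$ by $\p^\alpha g+\bP^\perp\p^\alpha(m(U)-EU)$. By \eqref{aux} they contribute $\e\langle L\p^\alpha g,\p^\alpha g\rangle+O(\sigma\cD)$. In the force terms, $\nabla\phi\cdot\nabla_v\p^\alpha f$ drops out. By \eqref{ell} and \eqref{prod}, the others are bounded by $C\e^2(\|\nabla U\|_N+\|g\|_{N+1,\nu})^2\ls\e\cD$. Thus
\begin{equation}\label{s2}
\e^2\ddt\|\p^\alpha f\|_0^2+c\e\|\p^\alpha g\|_{0,\nu}^2\ls\sigma\cD .
\end{equation}
We also note that $\e^2\|\p^\alpha f\|_0^2=\e^2\|E\p^\alpha U\|_0^2+\e^2\|\p^\alpha g\|_0^2+O(\sigma\cE)$.

\emph{Step 3. Dissipation of $U$.} Following Kawashima \cite{Ka}, put
\[
I_1=\e\sum_{|\alpha|\le N}\langle\p^\alpha g,\p^\alpha\cC U\rangle,\qquad I_2=\e\sum_{|\alpha|\le N}\langle\p^\alpha u,\p^\alpha\nabla n\rangle .
\]
Both are $O(\cE)$. Differentiate $I_1$ using \eqref{g}, and integrate by parts in the term containing $\cC\p_tU$. That term, and those containing $Lg$ and $v\cdot\nabla g$, are $O((\cD_0\cD)^{1/2})$. The nonlinear terms are $O(\sigma\cD)$ by \eqref{aux}. Hence \eqref{BC} gives
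\[
I_1'+c\e\|\nabla(u,\tfrac23n+s)\|_N^2\ls(\cD_0\cD)^{1/2}+\sigma\cD .
\]
Since $q^2n+Ks=(q^2-\frac23K)n+K(\frac23n+s)$ and $q^2-\frac23K\ge K$, equation \eqref{U} gives
\[
I_2'+c\e\|\nabla n\|_N^2\ls\e\|\nabla(u,\tfrac23n+s)\|_N^2+\cD_0+\sigma\cD .
\]

\emph{Step 4. Velocity derivatives.} Let $I_3$ be the part of $\nn g^2$ with $\beta\ne0$, and let $\cD_1$ be the corresponding part of $\e^{-1}\nn g_\nu^2$. In these terms $|\alpha|\le N$. Applying $\p^\alpha_\beta$ to \eqref{g} and using \eqref{coer}, \eqref{tr} and \eqref{aux}, we get
\[
I_3'+c\cD_1\ls\cD_0+\e\|\nabla U\|_N^2+\sigma\cD .
\]
For fixed $0<c_3\ll c_2\ll1$, the sum $I=I_1+c_2I_2+c_3I_3$ therefore satisfies $I'+c\cD\ls\cD_0+\sigma\cD$.

\emph{Step 5. Conclusion.} Add \eqref{s1}, \eqref{s2} and a small multiple of the last inequality. For small $\eta_0$ we obtain a quantity $\widetilde\cE\approx\cE$ such that
\[
\widetilde\cE'+c\cD\ls\delta\omega\cE+\|H_1\|_N\sqrt\cE .
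\]
Let $\mathfrak e^2=\sup\cE+\int_0^T\cD$. By \eqref{V}, $\e^{1/2}\|\nabla\tU\|_{L^2_tH^N}\ls\delta+\mathfrak e$, so \eqref{H1b} gives $\int_0^T\|H_1\|_N\ls(\delta+\vartheta)(\delta+\mathfrak e)$. Thus
\[
\mathfrak e^2\ls\delta^2+(\delta+\vartheta)(\delta+\mathfrak e)\mathfrak e,
\]
and $\mathfrak e\ls\delta$. Finally, apply Lemma \ref{lem-relax} with $h=g$, $l=N-1$, $H=\Gamma_*+\e(r-\cC U)$ and $b=C\e\delta$.
\end{proof}

\section{Estimates of the Remainders}\label{sec6}
\subsection{Proof of Theorem \ref{thm1}}
Assume the hypotheses of Proposition \ref{prop-high} on $[0,T]$, and put $\mathfrak x=\e^{-1}\|\tU\|_{\cX^{N-2}}$. We shall prove that $\mathfrak x\ls A$.

\emph{Step 1. A linear estimate.} If $(\p_t+\cA_V-\e\oD)Z=H+H'$, then
\begin{equation}\label{lin}
\|Z\|_{\cX^{N-2}}\ls\|Z(0)\|_{N-2}+\|H\|_{L^1_tH^{N-2}}+\e^{-1/2}\||\nabla|^{-1}H'\|_{L^2_tH^{N-2}} .
\end{equation}
Indeed, for smooth $b$ with $b(0)=0$,
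\[
\|\nabla(b(V)Z)\|_0\le\|b(V)\|_{L^\infty}\|\nabla Z\|_0+\|\nabla b(V)\|_{L^3}\|Z\|_{L^6}\ls\delta\|\nabla Z\|_0 .
\]
Hence $|(H',Z)_{l,V}|\ls\||\nabla|^{-1}H'\|_l\|\nabla Z\|_l$, and \eqref{K} gives $(\oD Z,Z)_{l,V}\le-(c-C\delta)\|\nabla Z\|_l^2$. Now \eqref{lin} follows from Lemma \ref{lem-en}(i), since $\omega$ is integrable.

\emph{Step 2. The parabolic system for $U$.} Applying $\e\cB L^{-1}$ to \eqref{g} yields
\[
\cB g=\e\DD U-\e\p_t\cB L^{-1}g+\cB L^{-1}(\Gamma_*+\e r)-\e\cB L^{-1}\bP^\perp(\cT-\p_t)g .
\]
Let $Y=\e\KK U-\e\cB L^{-1}g$. By \eqref{U} and \eqref{K},
\begin{equation}\label{UY}
(\p_t+\cA-\e\oD)(U-Y)=\cN(U)+H_2+H_3,
\end{equation}
where
\begin{align*}
H_2&=(J(U)-I)\cB g+\cB L^{-1}(\Gamma_*+\e r)-\e\KK\cN(U),\\
H_3&=-\e\cB L^{-1}\bP^\perp(\cT-\p_t)g-\e\KK J(U)\cB g+\e\cA\cB L^{-1}g+\e\oD Y .
\end{align*}
The components of $\cB L^{-1}h$ are sums of first $x$-derivatives of moments $\int h\zeta\,\mathrm dv$, with $\nu\zeta\in L^2_v$. Therefore \eqref{high} gives $\|Y\|_{\cX^{N-1}}\ls\delta\e$. Each term of $H_3$ begins with a multiplier of size $O(|\xi|)$ or $O(|\xi|^2)$, so
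\[
\||\nabla|^{-1}H_3\|_{L^2_tH^{N-2}}\ls\e\|g\|_{L^2_tH^{N-1}}+\e\|\nabla Y\|_{L^2_tH^{N-2}}\ls\delta\e^{3/2}.
\]
For $H_2$ we use \eqref{gam2}, \eqref{r} and \eqref{split} with $l=N-1$:
\[
\|H_2\|_{N-2}\ls\big(\delta\omega+\|\nabla\tU\|_{N-2}\big)\big(\|g\|_{N-1}+\e\|\nabla U\|_{N-1}+\e\|g\|_N\big)+\|g\|_{N-1}^2 .
\]
By \eqref{high}, the second factor is $O(\delta(\e+e^{-ct/\e}))$ pointwise and $O(\delta\e^{1/2})$ in $L^2_t$. Since $\|\nabla\tU\|_{L^2_tH^{N-2}}\le\e^{1/2}\mathfrak x$, we get
\[
\|H_2\|_{L^1_tH^{N-2}}\ls\e\delta(\delta+\mathfrak x).
\]

\emph{Step 3. The difference.} Subtract \eqref{w} from \eqref{UY}. The field $Z=\tU-Y-w$ solves
\[
(\p_t+\cA_V-\e\oD)Z=\mathcal R(V,\tU)-\sum_ja_j(V)\p_j(Y+w)-H_0+H_2+H_3,
\]
and $\|Z(0)\|_{N-2}\ls A\e$. By Lemma \ref{lem-en}(ii), the first term on the right is $O(\e(\delta+\vartheta)\mathfrak x)$ in $L^1_tH^{N-2}$. The next two are $O(\e\delta)$ in the same space. So \eqref{lin} gives
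\[
\mathfrak x\ls A+(\delta+\vartheta)\mathfrak x,
\]
and $\mathfrak x\le CA$ after decreasing $\eta_0$.

\emph{Step 4. Continuation.} By definition, $\vartheta\le\min\{1,(\e T)^{1/2}\}\,\mathfrak x$. For $T<T_\e$ we thus have $\vartheta\le C\delta_0$, while $\sqrt\cE\le C\delta_0$ by \eqref{high}. Choose $\delta_0$ with $C\delta_0\le\eta_0/2$. Both assumptions are then strictly improved, and by continuity the solution and the estimates extend to $[0,T_\e)$. This proves \eqref{main}. Together with \eqref{V}, it gives
\begin{equation}\label{Winf}
\|U-U_0\|_{W^{N-4,\infty}}\ls A\e .
\end{equation}
Now \eqref{Linf} follows from \eqref{ell} and the embedding $H^{N-1}(\R^6)\subset L^\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}
\emph{Step 1. Lower bounds.} Let $U_0^\ini\ne0$. By Proposition \ref{prop-ep}, $\|U_0(t)\|_0$ is bounded below, and the dyadic piece of $U_0(t)$ at frequency $\lambda$ is $O(\lambda^{6/5})$ in $L^2$. So there is $\lambda_*>0$ such that the part of $U_0(t)$ with $|\xi|\ge\lambda_*$ has $L^2$ norm bounded below, uniformly in $t$. Consequently
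\[
\|V-U_0\|_0\approx\min\{1,\e t\},\qquad\|V_i\|_0\approx t^i .
\]
Since $\|M_U-M_{U_0}\|_0\approx\|U-U_0\|_0$, part (i) follows from \eqref{main} when $t_0$ is large and $\e$ is small. Proposition \ref{prop-coef} gives $\mu^{-1/2}F_i=EV_i+O(\jt^{i-1})$, which proves the last assertion of (ii).

\emph{Step 2. The truncated expansion.} Put $\tau=\e\jt$ and fix a small $\tau_0>0$. If $\tau\ge\tau_0$, then \eqref{hilbert} follows from Theorem \ref{thm1} and the bounds $\|\mu^{-1/2}F_i\|_4\ls\jt^i$, $i\ge1$. So assume $\tau\le\tau_0$. Let $U^a=\sum_{i\le k}\e^iU_i$ and $g^a=\sum_{1\le i\le k}\e^ig_i$, and let $\phi^a$ be the potential of $U^a$. By Proposition \ref{prop-coef}, $(U^a,g^a)$ has size at most $C\delta+O(\tau_0)$, and for $0\le j\le k+1$,
\[
\|\p_\e^jU^a\|_l\ls\jt^j,\qquad\|\p_\e^jU^a\|_{W^{l,\infty}}+\|\p_\e^j(g^a,\p_tg^a)\|_{l,\nu}\ls\jt^{j-1}.
\]
The potential $\phi^a$ obeys the same bounds as $U^a$, by implicit differentiation.

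Insert $(U^a,g^a)$ into \eqref{U}, and into \eqref{g} multiplied by $\e$. Both residuals vanish to order $k+1$ at $\e=0$. The terms $\p_tU^a$ and $\cA U^a$ are annihilated by $\p_\e^{k+1}$. Every other term contains $\e$, or $g^a$, or two factors $U^a$, so its derivative of order $k+1$ in $\e$ is $O(\jt^k)$. By Taylor's formula, the residuals are $O(\e\tau^k)$ in $\|\cdot\|_l$ and $\|\cdot\|_{l,*}$, respectively. Likewise
\begin{equation}\label{tay}
\Big\|\mu^{-1/2}\Big(M_{U^a}-\sum_{i\le k}\e^iF_i\Big)+g^a\Big\|_l\ls\tau^{k+1}.
\end{equation}

\emph{Step 3. Iteration.} Let $\dot U=U-U^a$, $\dot g=g-g^a$ and
\[
x_l(t)=\sup_{[0,t]}(\|\dot U\|_l+\|\dot g\|_l),\qquad\varrho=\|R_k(0)\|_{2k+6}+\e^{k+1}.
\]
The map $f\mapsto(U,g)$ is bi-Lipschitz near $0$, so \eqref{tay} gives $x_{2k+6}(0)\ls\varrho$. Let $4\le l\le2k+4$.

The difference of the nonlinear collision terms is
\[
\Gamma(m+g^a,\dot g)+\Gamma(\dot g,m+g^a)+\Gamma(\dot g,\dot g)+\Gamma(m-m^a,g^a)+\Gamma(g^a,m-m^a),
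\]
where $m^a=m(U^a)$. By \eqref{gam} and $g^a=O(\e)$, its $\|\cdot\|_{l+1,*}$ norm is at most $\eta\|\dot g\|_{l+1,\nu}+C\e x_{l+1}$, with $\eta$ small. Apart from the residual, all other source terms in the equation for $\dot g$ carry a factor $\e$ and lose at most one derivative. Lemma \ref{lem-relax} gives
\[
\|\dot g(t)\|_{l+1}\ls e^{-ct/\e}\varrho+\e x_{l+2}(t)+\e\tau^k .
\]
Both $U$ and $U^a$ are within $O(\e)$ of $U_0$ in $W^{l+1,\infty}$, by \eqref{Winf} and Proposition \ref{prop-coef}. Subtracting the two versions of \eqref{U}, we find
\[
\|(\p_t+\cA_{U_0})\dot U\|_l\ls\omega\|\dot U\|_l+\e x_{l+1}+\|\dot g\|_{l+1}+\e\tau^k .
\]
Lemma \ref{lem-en}(i) and Gronwall's inequality now yield
\[
x_l\ls\varrho+\tau^{k+1}+\tau x_{l+2}.
\]
Use this for $l=4,6,\dots,2k+4$, together with $x_{2k+6}\ls1$. We obtain $x_4\ls\varrho+\tau^{k+1}$, and \eqref{hilbert} follows from \eqref{tay}. \qed

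\appendix
\section{Global Smooth Solutions to the Ionic Euler-Poisson System}\label{app}
The argument follows the scheme of \cite{GP}. Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood-Paley projections, and define
\[
\|X\|_{\sA^l}=\sup_\lambda(\lambda^{-6/5}+\lambda^l)\|P_\lambda X\|_{L^2},\qquad
\|X\|_{\sB^l}=\sup_\lambda(\lambda^{-4/5}+\lambda^l)\|P_\lambda X\|_{L^{10}} .
\]
Mikhlin multipliers are bounded on both spaces, and $\sB^l\subset W^{l-1,10}\cap W^{l-1,\infty}$.

\begin{proposition}\label{prop-ep}
Assume \eqref{H1} with $\delta$ small, and let $N_0=N+15$. Then \eqref{ep} has a global acoustic solution $U_0$, with $\|U_0(t)\|_0\approx\|U_0^\ini\|_0$ and
\[
\|U_0(t)\|_{N_0}+\|U_0(t)\|_{\sA^{N_0}}\ls\delta,\qquad\|U_0(t)\|_{\sB^{N_0-7}}+\|\cN(U_0(t))\|_{\sA^{N_0-1}}\ls\delta\omega .
\]
\end{proposition}

We regard $p$ and $q$ as functions of $r=|\xi|$. With $y=1+r^2$ and $c_0=\frac53K$,
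\begin{equation}\label{p}
p'(r)=\frac{c_0+y^{-2}}q\approx1,\qquad p''(r)=\frac{r\,(c_0y^2-4c_0y-3)}{y^4q^3}.
\end{equation}

\begin{lemma}\label{lem-disp}
For acoustic $X$,
\[
\|e^{-t\cA}X\|_{\sB^l}\ls\omega\sup_\lambda(1+\lambda^{l+12/5})\|P_\lambda X\|_{L^{10/9}} .
\]
\end{lemma}
\begin{proof}
The kernel of $e^{\pm itp(D)}$ localized to $|\xi|\approx\lambda$ is $O(\lambda^3)$. For $|x|\le\frac t2\inf p'$, integration by parts in $\xi$ bounds it by $C\lambda^3(1+\lambda t)^{-2}\ls\lambda^{5/3}t^{-4/3}$. For the other $x$, write it as
\[
\frac C{|x|}\int e^{\pm itp(r)}\sin(r|x|)\,\chi(r/\lambda)\,r\,\mathrm dr .
\]
By \eqref{p}, $|p''|\approx r$ near $0$, $|p''|\approx r^{-3}$ near $\infty$, and the only positive zero of $p''$ is simple. Van der Corput's lemma bounds the integral by $C\lambda^2(\lambda^3t)^{-1/3}$ for $\lambda\le1$, and by $C\lambda^2(t/\lambda)^{-1/3}$ for $\lambda\ge1$. Altogether the kernel is $O(\jt^{-4/3}(\lambda+\lambda^3))$. Interpolate with the $L^2$ bound.
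\end{proof}

The next lemma is a version of the multiplier estimates in \cite{GNT,GP}.

\begin{lemma}\label{lem-tri}
Let $\Phi=\sum_{j=0}^2\pm p(\xi_j)$, with any choice of signs. Let $\hat f_j$ be supported in $|\xi|\approx\lambda_j$, and put $a=\min\lambda_j$, $b=\max\lambda_j$. Then
\[
\Big|\int_{\xi_0+\xi_1+\xi_2=0}\frac{\hat f_0(\xi_0)\hat f_1(\xi_1)\hat f_2(\xi_2)}\Phi\Big|\ls a^{-7/10}(b^{-5/2}+b^{5/2})\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^{10}},
\]
and likewise for any permutation of the three functions.
\end{lemma}
\begin{proof}
Put $h=b/(1+b^2)$. It suffices to prove the bound
\begin{equation}\label{holder}
a^{-1}h^{-5/2}\|f_0\|_{L^2}\|f_1\|_{L^{r}}\|f_2\|_{L^{\tilde r}},\qquad\frac1r+\frac1{\tilde r}=\frac12 .
\end{equation}
Indeed, take the exponents $(2,2,\infty)$ or $(2,\frac52,10)$, and apply Bernstein's inequality to the function of lowest frequency. This gains $a^{3/10}$.

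By symmetry assume $\ell:=\lambda_1\le\lambda_2$. Write $\xi=\xi_0$ and $\eta=\xi_1$, and let $\gamma$ be the angle between them. The two largest frequencies are comparable, so $|\xi||\eta|\approx ab$.

\emph{Step 1. The size of $\Phi$.} Let $r_1\le r_2\le r_3$ be the three lengths. Since $p'\approx1$ and $q$ decreases,
\[
|\Phi|\ge p(r_1)+p(r_2)-p(r_3)\ge c(r_1+r_2-r_3)+r_1\big(q(r_1)-q(r_1+r_2)\big).
\]
The last term is at least $cah^2$. Heron's formula gives $|\xi\times\eta|^2\ls ab^2(r_1+r_2-r_3)$. Hence
\[
|\Phi|\gtrsim a(\sin\gamma+h)^2 .
\]

\emph{Step 2. Derivatives in $\eta$ at fixed $\xi$.} We claim that
\begin{equation}\label{dPhi}
|\nabla_\eta^j\Phi^{-1}|\ls a^{-1}\ell^{-j}(\sin\gamma+h)^{-2-j},\qquad j\le2 .
\end{equation}
If $\ell\gg a$ and the terms $p(\eta)$, $p(\xi+\eta)$ have the same sign, then $|\Phi|\approx\ell$ and the claim is clear. In all other cases $|\nabla_\eta^2\Phi|\ls a\ell^{-2}$ on the ball of radius $c\ell$ about $\eta$, and $\Phi$ does not change sign on this ball. Taylor's formula at distance $c\ell\min\{1,(|\Phi|/a)^{1/2}\}$ then gives $\ell|\nabla_\eta\Phi|\ls|\Phi|+(a|\Phi|)^{1/2}$. With Step 1, this proves \eqref{dPhi}.

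Let $\mathfrak m(\xi,\eta)$ be $\Phi^{-1}$ times smooth cutoffs to $|\eta|\approx\lambda_1$ and $|\xi+\eta|\approx\lambda_2$. Integrating \eqref{dPhi} in polar coordinates gives
\[
\|\nabla_\eta^j\mathfrak m\|_{L^2_\eta}\ls a^{-1}\ell^{3/2-j}h^{-1-j},\qquad j\le2 .
\]

\emph{Step 3. The multiplier bound.} Write $\mathfrak m(\xi,\eta)=\int\check{\mathfrak m}(\xi,z)e^{iz\cdot\eta}\,\mathrm dz$. The integral to be estimated is a constant times
\[
\iint\hat f_0(\xi)\,\check{\mathfrak m}(\xi,z)\,\mathcal F[f_1(\cdot+z)f_2](-\xi)\,\mathrm dz\,\mathrm d\xi .
\]
Apply Cauchy-Schwarz in $z$ with the weight $1+|\ell hz|^2$, and then in $\xi$. By Plancherel's theorem the result is at most
\[
C(\ell h)^{-3/2}\sup_\xi\big(\|\mathfrak m\|_{L^2_\eta}+(\ell h)^2\|\nabla_\eta^2\mathfrak m\|_{L^2_\eta}\big)\,\|f_0\|_{L^2}\sup_z\|f_1(\cdot+z)f_2\|_{L^2}.
\]
Step 2 and H\"older's inequality give \eqref{holder}.
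\end{proof}

For an acoustic field $X=(n,u,0)$,
\[
\cN(X)=-\Big(\nabla\cdot(nu),\ \nabla\big\{\tfrac12|u|^2+\tfrac52K((1+n)^{2/3}-1-\tfrac23n)+\phi-Gn\big\},\ 0\Big).
\]
This is again acoustic, and it is a derivative of an expression that is at least quadratic. Write $\cN(X)=\cN_2(X,X)+\cN_3(X)$ with $\cN_2$ bilinear and symmetric. The quadratic part of $\phi-Gn$ is $-\frac12G(Gn)^2$. The term $\cN_3$ is the gradient of an expression that is at least cubic, built from smooth functions of $n$, $\phi$ and the operator $G$.

Let $B$ be the sum over $\iota_0,\iota_1,\iota_2\in\{\pm1\}$ of the bilinear operators $\Pi_{\iota_0}\cN_2(\Pi_{\iota_1}\cdot,\Pi_{\iota_2}\cdot)$, with symbols divided by $i(\iota_0p(\xi_1+\xi_2)-\iota_1p(\xi_1)-\iota_2p(\xi_2))$. Then $B$ is real and symmetric, has acoustic values, and satisfies
\begin{equation}\label{hom}
\cA B(X,X')-B(\cA X,X')-B(X,\cA X')=\cN_2(X,X')
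\end{equation}
for acoustic $X,X'$.

\begin{lemma}\label{lem-B}
Let $l\ge0$, and let $\Lambda$ be a Mikhlin multiplier times $|\nabla|$ or $|\nabla|^2$. Then
\begin{gather}
\sup_\lambda(1+\lambda^l)\|P_\lambda B(X,X')\|_{L^{10/9}}\ls\|X\|_{\sA^{l'}}\|X'\|_{\sA^{l'}}\qquad(l'>l+\tfrac72),\label{Ba}\\
\|B(X,X)\|_{\sB^l}\ls\|X\|_{\sB^0}\|X\|_{\sA^{l+5}},\label{Bb}\\
\|\Lambda B(X,X')\|_l+\|B(\Lambda X,X')\|_l+\|B(X,\Lambda X')\|_l\ls\|X\|_{\sB^{l+6}}\|X'\|_{\sA^{l+6}}.\label{Bc}
\end{gather}
\end{lemma}
\begin{proof}
Up to Mikhlin multipliers on the inputs and the output, $B$ is a sum of operators with symbol $|\xi_0|/\Phi$, where $\xi_0$ is the output frequency. Decompose dyadically and apply Lemma \ref{lem-tri} by duality. Each estimate reduces to the convergence of
\[
\sum a^{-7/10}(b^{-5/2}+b^{5/2})(1+b)^{-\kappa}\prod_{j=0}^2\min\{1,\lambda_j\}^{e_j},
\]
summed over triples whose two largest members are comparable. This sum is finite if every $e_j>\frac7{10}$, $e_0+e_1+e_2>\frac{16}5$ and $\kappa>\frac52$.

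For \eqref{Ba}, put the dual function in $L^{10}$. Then $e=(1,\frac65,\frac65)$ and $\kappa=l'-l-1$. For \eqref{Bb}, first use $\|P_\lambda B\|_{L^{10}}\ls\lambda^{6/5}\|P_\lambda B\|_{L^2}$, and put the input of lower frequency in $L^{10}$. Then $e=(\frac75,\frac45,\frac65)$ and $\kappa=\frac{14}5$. For \eqref{Bc}, put $X$ in $L^{10}$. Then $\kappa=3$ and $e=(1,\frac45,\frac65)$, with one entry increased by at least $1$ because of $\Lambda$. The conditions hold in all three cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ep}]
The system is symmetrizable, so it has a local $H^{N_0}$ solution, which stays acoustic. On an interval of existence let
\[
\mathfrak a=\sup_t\big(\|U_0\|_{N_0}+\|U_0\|_{\sA^{N_0}}+\omega^{-1}\|U_0\|_{\sB^{N_0-7}}\big),
\]
and suppose that $\mathfrak a$ is small. It suffices to prove $\mathfrak a\ls\delta+\mathfrak a^2$.

We have $\|\p_tU_0\|_{L^\infty}+\|U_0\|_{W^{1,\infty}}\ls\mathfrak a\omega$, and the nonlocal part of $\cN(U_0)$ is $O(\mathfrak a\omega\|U_0\|_l)$ in $H^l$ for $l=0,N_0$. Lemma \ref{lem-en}(i) gives $\|U_0(t)\|_l\approx\|U_0^\ini\|_l$ for these $l$.

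By \eqref{ell} and the tame product estimate, $\cN(U_0)$ is a derivative of a function of size $O(\mathfrak a^2\omega)$ in $L^{5/3}\cap H^{N_0}$. Bernstein's inequality gives $\|P_\lambda\cN(U_0)\|_{L^2}\ls\lambda^{13/10}\mathfrak a^2\omega$, and therefore
\[
\|\cN(U_0)\|_{\sA^{N_0-1}}\ls\mathfrak a^2\omega .
\]
Also $\|P_\lambda U_0^\ini\|_{L^2}\ls\lambda^{6/5}\|U_0^\ini\|_{L^{10/9}}$. Duhamel's formula for $\lambda\le1$, and the energy estimate for $\lambda\ge1$, yield $\|U_0\|_{\sA^{N_0}}\ls\delta+\mathfrak a^2$.

Finally, \eqref{hom} gives
\[
(\p_t+\cA)\big(U_0-B(U_0,U_0)\big)=\cN_3(U_0)-2B(U_0,\cN(U_0)).
\]
In the cubic term, place the most differentiated factor in $L^{5/2}$, two others in $L^{5/2}$ and $L^{10}$, and the rest in $L^\infty$. This gives $\|\cN_3(U_0)\|_{W^{N_0-2,10/9}}\ls\mathfrak a^3\omega$. To $B(U_0,\cN(U_0))$ and $B(U_0^\ini,U_0^\ini)$ we apply \eqref{Ba} with $l=N_0-\frac{23}5$ and $l'=N_0-1$. Lemma \ref{lem-disp} and \eqref{Bb} then give
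\[
\|U_0(t)\|_{\sB^{N_0-7}}\ls(\delta+\mathfrak a^2)\omega(t)+\mathfrak a^3\int_0^t\omega(t-t')\omega(t')\,\mathrm dt'\ls(\delta+\mathfrak a^2)\omega(t).
\]
Thus $\mathfrak a\ls\delta+\mathfrak a^2$, and a continuity argument completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.
\bibitem{CC} O. M. Chekmareva and I. B. Chekmarev, Multiscale Hilbert expansion and hydrodynamics beyond Navier-Stokes, arXiv:2509.02580.
\bibitem{DYY} R. Duan, D. Yang and H. Yu, Compressible Euler-Maxwell limit for global smooth solutions to the Vlasov-Maxwell-Boltzmann system, arXiv:2207.01620.
\bibitem{G02} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, \emph{Comm. Pure Appl. Math.} 55 (2002), 1104--1135.
\bibitem{G03} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians, \emph{Invent. Math.} 153 (2003), 593--630.
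\bibitem{GJ} Y. Guo and J. Jang, Global Hilbert expansion for the Vlasov-Poisson-Boltzmann system, \emph{Comm. Math. Phys.} 299 (2010), 469--501.
\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, \emph{Comm. Pure Appl. Math.} 63 (2010), 337--361.
\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler-Poisson system, \emph{Comm. Math. Phys.} 303 (2011), 89--125.
\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross-Pitaevskii equation in three dimensions, \emph{Commun. Contemp. Math.} 11 (2009), 657--707.
\bibitem{HZ} D. Hoff and K. Zumbrun, Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow, \emph{Indiana Univ. Math. J.} 44 (1995), 603--676.
\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.
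\bibitem{LW} F. Li and Y. Wang, Global Hilbert expansion for the ionic Vlasov-Poisson-Boltzmann system, arXiv:2601.02006.
\bibitem{LYZ} H.-L. Li, T. Yang and M. Zhong, Spectrum analysis and optimal decay rates of the bipolar Vlasov-Poisson-Boltzmann equations, \emph{Indiana Univ. Math. J.} 65 (2016), 665--725.
\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, \emph{Phys. D} 188 (2004), 178--192.
\bibitem{RS} F. Rousset and C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, arXiv:1911.08978.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.
\bibitem{YZW} Q. Ye, F. Zhou and W. Wu, Global compressible Euler-Poisson limit of the ionic Vlasov-Poisson-Boltzmann system for all cutoff potentials, arXiv:2601.08409.
\end{thebibliography}

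\end{document}
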